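# Heavy traffic scaling limits for symmetric queues with infinite variance processing time distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the M/G/1 queue under Kelly's symmetric service disciplines when the processing times have regularly varying tails of index $-\alpha$, $1<\alpha<2$. Earlier heavy traffic results in this regime concern processor sharing and preemptive last come first served. They rest on branching representations that are special to these two disciplines. We consider disciplines whose service weights have a profile $\vartheta\delta_0+g(u)\,du$ across the positions of the queue, with $g$ Lipschitz and either positive or identically zero. This infinite dimensional class contains both classical disciplines.

We prove that the scaled queue length converges in distribution, in stationarity and from an empty system. The limit is one coordinate of a reversible infinite dimensional Markov process. That process is given by an explicit Dirichlet form and depends only on $\alpha$ and the profile. All of the limits have the same stationary marginal, but their mean square increment over a short time $t$ is asymptotic to a constant times $t^{\alpha-1}\int_0^1g^{\alpha-1}$. Hence there is a continuum of different limits, and processor sharing is strictly the roughest. We also construct a symmetric discipline that has no heavy traffic limit.

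*MSC2020:* 60K25, 60F17; 60J46, 60G55.

## 1. Introduction

We study a single server queue with Poisson arrivals under a symmetric service discipline [13]. Jobs occupy ordered positions. When $n$ jobs are present, the job in position $i$ receives a fraction $\gamma(n,i)$ of the server, and the same weights determine where an arriving job is placed. The best known examples are processor sharing (PS) and preemptive last come first served (LCFS). All symmetric disciplines have the same stationary queue length. From an empty system they even have the same queue length distribution at each fixed time [7, 12]. The discipline is visible only in the dynamics.

For the shortest remaining processing time (SRPT) discipline, the tail of the processing time distribution decides the form of the heavy traffic dynamics. With light tails the limit collapses onto the workload [11, 20]. Banerjee, Budhiraja and Puha [1] showed that regularly varying tails with $\alpha>2$ destroy this collapse. They described the infinite dimensional limit through truncated workload processes, and suggested that such processes could be useful for other policies. PS is the usual standard against which the fairness of SRPT is judged [2], so it is natural to ask what heavy tails do to PS and its relatives.

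With finite variance, the queue lengths under PS [9, 15] and LCFS [18] converge to reflected Brownian motion. With infinite variance, the workload and the queue length have different orders of magnitude and this picture fails. For LCFS the queue length is the height process of a Lévy process [5, 17, 18]. For PS, Lambert, Simatos and Zwart [15] proposed a limit built from Lévy local times. Lambert and Simatos [14] proved convergence of conditioned PS busy cycles when $\bar F(x)=(1+x)^{-\alpha}$; see also Xu [21]. Zwart [22] collects open questions about the class of all symmetric queues. With infinite variance, we know of no earlier limit theorem, or candidate limit, for disciplines lying between these two.

In this work we show that such limits exist, identify them, and determine how they depend on the discipline. Theorems 1 and 2 give convergence for every discipline with a regular profile $\vartheta\delta_0+g(u)\,du$ and every processing time distribution with regularly varying tail of index in $(-2,-1)$. Theorem 3 shows that the stationary limit $Q$ satisfies
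$$
\mathbb E\,(Q(t)-Q(0))^2\sim \frac{2\alpha(2-\alpha)}{\Gamma(\alpha)}\Big(\int_0^1 g(u)^{\alpha-1}du\Big)\,t^{\alpha-1},\qquad t\downarrow0 .
$$
Thus PS and LCFS are the two ends of a continuum of distinct limits. Theorem 4 shows that convergence can fail if nothing is assumed about the discipline.

### 1.1. Methodology

When $g$ is not constant, the service rate of a job depends on the numbers of jobs ahead of it and behind it. The branching property is then lost. We replace it with three ideas.

First, we give each job an auxiliary *type* $\mu$, chosen so that a large job of type $\mu$ has an asymptotically exponential size with rate $\mu$. The ordered list of the types of the large jobs then has asymptotically reversible birth and death rates.

Second, these rates do not determine the limit (Remark 1), because almost all jobs are small and do not appear in the list. The missing information comes from truncated workloads, as in [1]. Here we need one for each gap between consecutive large jobs. Conservation of work in the gaps gives a boundary condition at $\mu=\infty$ (Lemmas 13 and 14).

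Third, this boundary condition forces every limit of the forward equation into the domain of one particular Dirichlet form (Lemma 15). Uniqueness follows.

Our energy estimate uses time reversal in the manner of Lyons and Zheng [19]. Deducing uniqueness from such an estimate is reminiscent of [10]. The use of the Poisson departure process for tightness comes from [15]. Recovering the queue length by counting large jobs is analogous to the approximation of the height process in [5]. Related ordered state spaces appear in [6].

### 1.2. Organization

Section 2 defines the queues, the scaling and the class of disciplines. Section 3 states the main results. Section 4 collects preliminary facts and Section 5 contains the proofs.

### 1.3. Notation

We write $\pi[\cdot]$ for expectation under a probability measure $\pi$, and $\langle u,h\rangle=\pi[uh]$. The norms of $L^2(\pi)$ and $L^2(\mathcal C)$, defined below, are $\|\cdot\|$ and $\|\cdot\|_{\mathcal C}$. The space $\mathcal D$ is the Skorohod space of real paths on $[0,\infty)$. Constants $C$ may change from line to line.

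## 2. Mathematical framework

### 2.1. The sequence of symmetric queues

For each $n\ge1$ fix a probability vector $(\gamma(n,i))_{1\le i\le n}$. Put $G_n(i)=\sum_{l\le i}\gamma(n,l)$, with $G_n(0)=0$. When $n$ jobs are present, the job in position $i$ is served at rate $\gamma(n,i)$. An arrival then takes position $i$ with probability $\gamma(n+1,i)$, and the jobs in positions $i,\dots,n$ move back by one. When a job leaves, those behind it move forward by one.

The systems are indexed by a sequence of numbers $r>1$ tending to infinity. In the $r$-th system, jobs arrive as a Poisson process of rate $\lambda^r=1-1/r$, and $Q^r$ denotes the queue length. Processing times are independent copies of a positive random variable $S$ with $\mathbb ES=1$. We assume throughout that $\bar F(x)=\mathbb P(S>x)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$.

### 2.2. Scaling and state descriptor

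As in [1, 20], choose $c^r$ so that $r\,\mathbb E[S;S>c^r]\to1$. Set
$$\hat Q^r(t)=Q^r(rc^rt)/r .$$
From now on, unless stated otherwise, time is measured in units of $rc^r$ and work in units of $c^r$. The job in position $i$ is then served at rate $r\gamma(n,i)$.

Give each job an independent mark $\xi$ with the Gamma$(\alpha+1,1)$ distribution. A job of scaled size $s=S/c^r$ has *type* $\mu=\xi/s$. Types have no effect on the queue. A job is *$M$-large* if $\mu\le M$. The *word* $w^r_M(t)$ lists the types of the $M$-large jobs present at time $t$, in order of position.

### 2.3. Conditions on the discipline

A *profile* is a probability measure $\nu=\vartheta\delta_0+g(u)\,du$ on $[0,1]$, where $g$ is Lipschitz and is either strictly positive on $[0,1]$ or identically zero. The discipline is *regular with profile $\nu$* if, as $n\to\infty$,
$$
\begin{aligned}
&\max_{1\le i\le n}\big|n\big(\gamma(n,i)-\vartheta\mathbf 1_{\{i=1\}}\big)-g(i/n)\big|\to0,\\
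&\max_{1\le i\le n}\big|n\big(G_{n+1}(i)-G_n(i)\big)+(i/n)\,g(i/n)\big|\to0 .
\end{aligned}\tag{2.1}
$$
Every profile occurs, since (2.1) holds for
$$\gamma(n,i)=\vartheta\mathbf 1_{\{i=1\}}+\int_{(i-1)/n}^{i/n}g(u)\,du .$$
The choice $g\equiv1$ gives PS and the choice $\vartheta=1$ gives LCFS. Changing $\gamma(n,\cdot)$ for finitely many $n$ does not affect (2.1).

## 3. Main results

### 3.1. A Markov process governing the limiting behavior

Define
$$
m(d\mu)=m(\mu)\,d\mu=\frac{\alpha-1}{\Gamma(\alpha+1)}\,\mu^{\alpha-2}d\mu,\qquad A_M=1+m((0,M]),\qquad \sigma_M=\int_M^\infty\frac{m(d\mu)}{\mu}.
$$
Note that $\sigma_M\to0$ and $M\sigma_M/A_M\le C$.

A state is a pair $\omega=(q,\Xi)$, where $q>0$ and $\Xi$ is a point measure on $(0,q)\times(0,\infty)$. Let $\pi$ be the law under which $q$ is exponential with mean one and, given $q$, $\Xi$ is Poisson with intensity $dy\,m(d\mu)$. We think of $q$ as the queue length, and of a point $(y,\mu)$ as a job of type $\mu$ in position $y$.

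Given $M$, list the points with $\mu\le M$ as $(y_1,\mu_1),\dots,(y_k,\mu_k)$, where $y_1<\dots<y_k$. Put $w_M=(\mu_1,\dots,\mu_k)$, $y_0=0$ and $y_{k+1}=q$. The *gaps* are $I_j=[y_j,y_{j+1})$, $0\le j\le k$, with lengths $\ell_j$. Let $j(y)$ be the index of the gap containing $y$. We write $w+_j\mu$ for the word $w$ with $\mu$ inserted after its $j$-th letter, and $\mu w=w+_0\mu$.

A *cylinder function* of level $M$ is a bounded measurable function $u$ of $w_M$. An *edge* is a triple $(\omega,y,\mu)$ with $0\le y<q$. On edges define
$$
\nabla u(\omega,y,\mu)=\big(u(w_M+_{j(y)}\mu)-u(w_M)\big)\mathbf 1_{\{\mu\le M\}}
$$
and the measure
$$
\mathcal C(d\omega,dy,d\mu)=\pi(d\omega)\,\big[\vartheta\delta_0(dy)+\kappa(y)\,dy\big]\,\mu\,m(d\mu),\qquad \kappa(y)=\frac{g(y/q)}{q}.
$$
Let $\mathcal H$ be the closure in $L^2(\pi)\times L^2(\mathcal C)$ of the pairs $(u,\nabla u)$ with $u$ a cylinder function. Set
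$$
\mathcal E(v)=\min\{\|\zeta\|_{\mathcal C}^2:(v,\zeta)\in\mathcal H\},\qquad \min\emptyset=\infty. \tag{3.1}
$$
This is a Dirichlet form with $\mathcal E(1)=0$ (Lemma 8). Let $P_t$ be its semigroup and $R_\beta$ its resolvent. Let $X$ be the stationary reversible Markov process with marginal $\pi$ and semigroup $P_t$, and put $Q(t)=q(X(t))$.

### 3.2. Limits for the queue length process and state descriptor

**Theorem 1.** *Suppose that the discipline is regular with profile $\nu$ and that the queues are stationary. Then $Q$ has a continuous version, and $\hat Q^r\to Q$ in distribution in $\mathcal D$. Moreover, for all cylinder functions $u_1,\dots,u_N$ and times $t_1,\dots,t_N$,*
$$
\mathbb E\prod_i u_i(w^r(t_i))\to\mathbb E\prod_i u_i(X(t_i)). \tag{3.2}
$$

Here $u(w^r(t))$ means $u(w^r_M(t))$, where $M$ is the level of $u$. In particular, the limit depends on the processing time distribution only through $\alpha$.

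**Theorem 2.** *Suppose that the discipline is regular with profile $\nu$ and that the queues start empty. Then $\hat Q^r$ converges in distribution in $\mathcal D$ to a continuous process. Its finite dimensional distributions are the limits, as $\varepsilon\downarrow0$, of those of $Q$ conditioned on $\{Q(0)\le\varepsilon\}$.*

**Remark 1.** Let $\vartheta=0$. Hold $q$ fixed, create points at rate $\kappa(y)\,dy\,\mu\,m(d\mu)$, and remove each point $(y,\mu)$ at rate $\mu\kappa(y)$. This process is reversible for $\pi$ and has the birth and death rates encoded in $\mathcal C$, but its queue length is constant. So the martingale problem for these rates does not determine $X$. The choice of domain in (3.1) is essential.

### 3.3. Dependence on the discipline

**Theorem 3.** *For every profile,*
$$
\lim_{t\downarrow0}t^{1-\alpha}\,\mathbb E\,(Q(t)-Q(0))^2=\frac{2\alpha(2-\alpha)}{\Gamma(\alpha)}\int_0^1g(u)^{\alpha-1}du .
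$$

By Jensen's inequality the integral is at most one, with equality only for $g\equiv1$. Hence no other profile has the same stationary limit as PS. The profiles $\vartheta\delta_0+(1-\vartheta)\,du$ give the values $(1-\vartheta)^{\alpha-1}$. Their limits are therefore pairwise distinct as $\vartheta$ runs from $0$ (PS) to $1$ (LCFS).

**Theorem 4.** *There is a symmetric discipline for which the stationary processes $\hat Q^r$ do not converge in distribution.*

**Remark 2.** We do not claim that (2.1) is necessary for convergence. Our proof does not cover other singular profiles, or densities that vanish on part of $[0,1]$. It also uses Poisson arrivals and $\lambda^r<1$.

## 4. Preliminaries

### 4.1. Product form and time reversal

The following is classical [13, Section 3.3], [3]. A proof for general processing times is in Appendix A.

**Proposition 5.** *Each system has a stationary version indexed by $\mathbb R$, with the following properties.*

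*(a) At a fixed time, $\mathbb P(Q^r=n)=r^{-1}(\lambda^r)^n$. Given $Q^r=n$, the jobs are independent and identically distributed. Each has a size biased processing time, an independent mark $\xi$, and a uniformly distributed fraction of its service completed.*

*(b) The law of the system is unchanged if time is reversed and attained service is exchanged with remaining service.*

Thus departures, with their sizes and types, form a Poisson process with the same law as the arrivals. The state just before an arrival, or just after a departure, has the law in (a), independently of the size and type of that job.

### 4.2. Regularly varying functions and types

Let $\Lambda^r(ds)=rc^r\lambda^r\,\mathbb P(S/c^r\in ds)$ and $\Lambda(ds)=(\alpha-1)s^{-1-\alpha}ds$. By Karamata's theorem [4],
$$
\int f\,d\Lambda^r\to\int f\,d\Lambda\quad\text{if $f$ is a.e. continuous and }|f(s)|\le C\min(s,s^2). \tag{4.1}
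$$
A job of size $s$ has type density $f_s(\mu)=s^{\alpha+1}\mu^\alpha e^{-s\mu}/\Gamma(\alpha+1)$. The reason for our choice of types is the identity
$$
f_s(\mu)\Lambda(ds)=\mu\,m(\mu)\cdot\mu e^{-\mu s}ds. \tag{4.2}
$$
Jobs of type $\mu$ arrive with intensity $b^r(\mu)=\int f_s(\mu)\Lambda^r(ds)$. Let $a$ denote attained service. In stationarity, the triples $(\mu,s,a)$ of the jobs present have mean measure $\mathbf 1_{\{a<s\}}f_s(\mu)\,d\mu\,\Lambda^r(ds)\,da$. Its $\mu$-marginal has density $m^r(\mu)=\int sf_s(\mu)\Lambda^r(ds)$. For an arriving job, put
$$\Delta^r(\mu,a)=1-\mu\,\mathbb E[s-a\mid\mu,\ s>a].$$

**Lemma 6.** *Fix $M$. As $r\to\infty$:*

*(a) $b^r(\mu)\to\mu\,m(\mu)$ and $m^r(\mu)\to m(\mu)$ in $L^1(0,M]$;*

*(b) the stationary expected remaining work of the jobs with $\mu>M$ tends to $\sigma_M$;*

*(c) with the sum taken over the $M$-large jobs present in stationarity,*
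$$\varepsilon^r_M:=\mathbb E\sum_J|\Delta^r(\mu_J,a_J)|+\int_0^M|\Delta^r(\mu,0)|\,b^r(\mu)\,d\mu\to0 .$$

*Proof.* By (4.1) and (4.2), the functions in (a) converge pointwise and their integrals converge. Scheffé's lemma gives (a). The quantity in (b) is $\frac12\int s^2\,\mathbb P(\xi>Ms)\Lambda^r(ds)$, so (4.1) and (4.2) apply.

In (c), the second term is $\int_0^M|b^r-\mu m^r|\,d\mu$, which tends to zero by (a). The first term is the $L^1((0,M]\times(0,\infty))$ distance between
$$\int_{s>a}f_s(\mu)\Lambda^r(ds)\qquad\text{and}\qquad\mu\int_{s>a}(s-a)f_s(\mu)\Lambda^r(ds).$$
Both converge pointwise to $\mu\,m(\mu)e^{-\mu a}$. Their integrals are $\int s\,\mathbb P(\xi\le Ms)\Lambda^r(ds)$ and $\frac12\int s\,\mathbb E[\xi;\xi\le Ms]\Lambda^r(ds)$. These converge to the integral of the limit by (4.1), so Scheffé's lemma applies again. ∎

### 4.3. The limiting state space

Write $A=A_M$ when the level is clear. Under $\pi$, the word $w_M$ has law $A^{-k-1}\prod_im(d\mu_i)$. Given $w_M$, the lengths $\ell_0,\dots,\ell_k$ are independent exponentials with rate $A$. Given these as well, the points with $\mu>M$ are still Poisson.

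The number of points in $[0,y)\times(0,M]$, divided by $A_M$, tends to $y$ almost surely. Hence $\mathcal F_M=\sigma(w_M)$ increases to the full $\sigma$-field, up to null sets. In the same way, $(w_M,j(y))$ determines $(\omega,y)$ as $M\to\infty$. Consequently the *cylinder edge functions* $\theta(w_M,j(y),\mu)\mathbf 1_{\{\mu\le M\}}$, with $\theta$ bounded, are dense in $L^2(\mathcal C)$.

For $y>0$ and bounded measurable $v$, put $\nabla v(\omega,y,\mu)=v(\omega+\delta_{(y,\mu)})-v(\omega)$. This is defined almost everywhere and agrees with the earlier definition on cylinder functions. We use Mecke's formula [16] in the following form. If $\chi_j(\mu)$ depends on $\omega$ only through $q$ and the points with $\mu\le M$, and the sums below are integrable, then
$$
\Big\langle v,\sum_{(y,\mu)\in\Xi,\ \mu>M}\chi_{j(y)}(\mu)-\int_0^q\!\!\int_M^\infty\chi_{j(y)}(\mu)\,m(d\mu)\,dy\Big\rangle
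=\pi\Big[\int_0^q\!\!\int_M^\infty\chi_{j(y)}(\mu)\nabla v\;m(d\mu)\,dy\Big]. \tag{4.3}
$$
The same holds if $\chi$ also depends on $y$.

Let $\tilde\pi(d\omega,dy)=\pi(d\omega)\,dy$ on $\{0<y<q\}$. This is a probability measure, and $(w_M,j(y))$ has law $A^{-1}\pi(dw)$ on $\{0\le j\le k\}$. Given $(w,j)$, the variable $Aq$ is Gamma$(k+2,1)$. So if $g>0$,
$$
\tilde\pi[\kappa\mid w,j]\ \tilde\pi[\kappa^{-1}\mid w,j]\le\frac{\max g}{\min g}\cdot\frac{k+2}{k+1}\le C. \tag{4.4}
$$

In the $r$-th system, let $n$ be the queue length and $i_1<\dots<i_k$ the positions of the $M$-large jobs. Put $i_0=0$ and $i_{k+1}=n+1$. For $0\le j\le k$ and $1\le l\le k$ define
$$
p^r_j=G_{n+1}(i_{j+1})-G_{n+1}(i_j),\quad d^r_l=r\big(\gamma(n,i_l)-\vartheta\mathbf 1_{\{i_l=1\}}\big),\quad e^r_l=r\big(G_{n+1}(i_l)-G_n(i_l)\big).
$$
Thus $p^r_j$ is the probability that an arrival enters gap $j$. In the limit space, put $x_l=y_l/q$ and $\nu_j=\vartheta\mathbf 1_{\{j=0\}}+\int_{I_j}\kappa\,dy$.

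**Lemma 7.** *The stationary states can be coupled with $\omega\sim\pi$ so that, for every $M$, $\mathbb P(w^r_M=w_M)\to1$, and $n/r\to q$ and $i_l/r\to y_l$ in probability. If (2.1) holds, then*
$$p^r_j\to\nu_j,\qquad d^r_l\to\kappa(y_l),\qquad e^r_l\to-x_l\kappa(y_l)$$
*in probability. Sums of these quantities over $j$ or $l$, with bounded coefficients depending on the word, converge in $L^1$.*

*Proof.* Let $A^r_M=1+\int_0^Mm^r(\mu)\,d\mu$. By Proposition 5(a), $w^r_M$ has law $(A^r_M)^{-k-1}\prod_i m^r(\mu_i)\,d\mu_i$. Given the word, the differences $i_{j+1}-i_j$ are independent and geometric with parameter $A^r_M/r$. Lemma 6(a) gives the coupling for each fixed $M$. Letting $M$ grow slowly with $r$ gives it for all $M$ at once.

Convergence in probability now follows from (2.1). For uniform integrability, note that $\sum_jp_j^r=1$ and $\sum_l(|d^r_l|+|e^r_l|)\le Ckr/n$. Given $n$, the variable $k$ is binomial, so $\mathbb E[k^{3/2}\mid n]\le C(n/r+(n/r)^2)$. Hence $kr/n$, read as zero when $n=0$, is bounded in $L^{3/2}$. ∎

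### 4.4. A criterion for identifying the resolvent

**Lemma 8.** *$\mathcal E$ is a Dirichlet form on $L^2(\pi)$ with $\mathcal E(1)=0$. Let $\beta>0$, $f\in L^2(\pi)$ and $(v,\zeta)\in\mathcal H$. If*
$$
\beta\langle v,u\rangle+\int\zeta\,\nabla u\,d\mathcal C=\langle f,u\rangle\quad\text{for every cylinder function }u, \tag{4.5}
$$
*then $v=R_\beta f$.*

*Proof.* The domain is dense. With the norm $(\|v\|^2+\mathcal E(v))^{1/2}$, it is isometric to the orthogonal complement in $\mathcal H$ of the pairs $(0,\zeta)\in\mathcal H$. So $\mathcal E$ is a closed quadratic form. For a contraction $\phi$ we have $|\nabla\phi(u)|\le|\nabla u|$, and $\mathcal H$ is weakly closed. This gives the Markov property.

Equation (4.5) says that $(v,\zeta)$ minimizes $\beta\|u\|^2+\|\eta\|_{\mathcal C}^2-2\langle f,u\rangle$ over $(u,\eta)\in\mathcal H$. Thus $v$ minimizes $\beta\|u\|^2+\mathcal E(u)-2\langle f,u\rangle$, which characterizes $R_\beta f$ [8]. ∎

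## 5. Proofs

The queues are stationary unless stated otherwise. Condition (2.1) is in force in Sections 5.2–5.5.

### 5.1. Tightness

**Lemma 9.** *The processes $\hat Q^r$ are tight in $\mathcal D$, and all limit points are continuous.*

*Proof.* We use unscaled units for the queue. For $x>0$ let
$$U(x)=\mathbb E[S\min(S,x)],\qquad B(x)=x/U(x)\ge1,\qquad \phi_x(S)=\min(S,x)/U(x).$$
Let $Z_x$ be the sum of $\phi_x(S)$ over the jobs present, where $S$ is the original processing time. Under the size biased law, $\phi_x$ has mean one and is bounded by $B=B(x)$. By Proposition 5(a) and Rosenthal's inequality, for $P\ge2$,
$$\mathbb E|Z_x-Q^r|^P\le C\big((rB)^{P/2}+rB^{P-1}\big).$$

The increment of $Z_x$ over a time $rx$ is an arrival sum minus a departure sum. By Proposition 5(b), these are compound Poisson variables with the same law. Each has jumps at most $B$ and variance at most $rx/U(x)=rB$. Centering both, we see that the increment satisfies the same moment bound.

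By Karamata's theorem, $B$ is regularly varying with index $\alpha-1$ and $B(c^r)/r\to2-\alpha$. Take $x=c^r\delta$ with $1/c^r\le\delta\le1$. Potter's bound [4] gives $B(x)/r\le C\delta^{(\alpha-1)/2}$. Therefore
$$\mathbb E|\hat Q^r(t+\delta)-\hat Q^r(t)|^P\le C\delta^{P(\alpha-1)/4}.$$
With $P$ large, Kolmogorov's criterion shows that the linear interpolations of $\hat Q^r$ on the grid of mesh $1/c^r$ are tight.

One cell of this grid has unscaled length $r$. On it, the change in $Q^r$ is a difference of two centered Poisson processes. It exceeds $\varepsilon r$ somewhere in the cell with probability exponentially small in $r$. Since $c^r$ grows polynomially, the interpolation error tends to zero uniformly on compact sets, in probability. ∎

### 5.2. The forward equation

Theorem 1 will follow from the next result, whose proof is completed in Section 5.4.

**Proposition 10.** *Let $Y^r=\prod_iu_i(w^r(t_i))$, where $t_i\le0$ and the $u_i$ are cylinder functions bounded by one. Suppose that there is $f\in L^\infty(\pi)$ with $\mathbb E[Y^ru(w^r(0))]\to\langle f,u\rangle$ for all cylinder functions $u$. Then for all such $u$ and all $\beta>0$,*
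$$\mathbb E\Big[Y^r\int_0^\infty e^{-\beta t}u(w^r(t))\,dt\Big]\to\langle R_\beta f,u\rangle .$$

Fix $Y^r$ and $\beta$. For a function $h$ of the state of the $r$-th system, put
$$L^r(h)=\mathbb E\Big[Y^r\int_0^\infty e^{-\beta t}h(t)\,dt\Big].$$
An $M$-large job $J$ determines a triple $(w,j,\mu)$. Here $w$ is the word without $J$, $j$ is the number of $M$-large jobs ahead of $J$, and $\mu$ is its type. For a cylinder edge function $\theta$ of level $M$, write $\theta_J=\theta(w,j,\mu)$. Put
$$N^r(\theta)=\mathbb E\Big[Y^r\sum_{\text{departures at }t>0}e^{-\beta t}\theta_J\Big].$$

**Lemma 11.** *Every subsequence has a further subsequence along which the following hold, for some $v\in L^\infty(\pi)$ and $\zeta\in L^2(\mathcal C)$.*

*(a) $L^r(h^r)\to\langle v,h\rangle$ whenever $h^r\to h$ in $L^1$ under the coupling of Lemma 7.*

*(b) $N^r(\theta)\to\int\theta\,(v+\zeta)\,d\mathcal C$ for every cylinder edge function $\theta$.*

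*(c) Equation (4.5) holds.*

*Proof.* By stationarity, $|L^r(h)|\le\beta^{-1}\mathbb E|h|$. So $\limsup|L^r(u)|\le\beta^{-1}\pi[|u|]$ for cylinder functions $u$. A diagonal argument gives a limit functional on $L^1(\pi)$, represented by some $v\in L^\infty(\pi)$. Approximating $h$ in $L^1$ by cylinder functions gives (a).

Let $H^r_\theta=\sum_jp^r_j\int_0^M\theta(w,j,\mu)\,b^r(\mu)\,d\mu$. This is the compensator rate of the sum of $\theta$ over arrivals. By (a) and Lemmas 6 and 7,
$$
\mathbb E\Big[Y^r\sum_{\text{arrivals at }t>0}e^{-\beta t}\theta_J\Big]=L^r(H^r_\theta)\to\int\theta\,v\,d\mathcal C. \tag{5.1}
$$
By Proposition 5(b), $H^r_\theta$ is also the compensator rate, in reversed time, of the sum over departures. Hence
$$
\mathbb E\Big(\sum_{\text{departures at }t>0}e^{-\beta t}\theta_J-\int_0^\infty e^{-\beta t}H^r_\theta\,dt\Big)^2=\frac{\mathbb EH^r_{\theta^2}}{2\beta}\to\frac{\|\theta\|_{\mathcal C}^2}{2\beta}.
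$$
Thus $\limsup|N^r(\theta)-L^r(H^r_\theta)|\le(2\beta)^{-1/2}\|\theta\|_{\mathcal C}$. A second diagonal argument and the Riesz representation theorem give (b).

For a cylinder function $u$, integration by parts gives
$$
u(w^r(0))=\beta\int_0^\infty e^{-\beta t}u(w^r(t))\,dt+\sum_{\text{departures}}e^{-\beta t}(\nabla u)_J-\sum_{\text{arrivals}}e^{-\beta t}(\nabla u)_J .
$$
Multiply by $Y^r$, take expectations, and use (5.1) and (b). This gives (c). ∎

We work along this subsequence from now on. By Lemma 8, it remains to prove that $(v,\zeta)\in\mathcal H$. We first relate departures to service. Below, $i_J$ denotes the position of job $J$.

**Lemma 12.** *For every cylinder edge function $\theta$,*
$$
L^r\Big(\sum_J\theta_J\,\mu_J\,r\gamma(n,i_J)\Big)\to\int\theta\,(v+\zeta)\,d\mathcal C. \tag{5.2}
$$
*Moreover $\zeta=\nabla v$ almost everywhere on $\{y>0\}$, and*
$$
L^r\Big(\vartheta r\sum_J\theta_J\,\mu_J\mathbf 1_{\{i_J=1\}}\Big)\to\int_{\{y=0\}}\theta\,(v+\zeta)\,d\mathcal C. \tag{5.3}
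$$

*Proof.* Take $M$ at least as large as the levels of $\theta$ and of the factors of $Y^r$. Let $R_J$ be the remaining work of $J$. Put $\Psi=\sum_J\theta_J(1-\mu_JR_J)$, summed over the $M$-large jobs present. Since $R_J=0$ at departure, integration by parts gives
$$
\begin{aligned}
&\sum_{\text{departures}}e^{-\beta t}\theta_J-\int_0^\infty e^{-\beta t}\sum_J\theta_J\mu_J\,r\gamma(n,i_J)\,dt\\
&\qquad=\Psi(0)-\beta\int_0^\infty e^{-\beta t}\Psi\,dt+\sum_te^{-\beta t}\sum_J\big(\theta_J(t)-\theta_J(t-)\big)\big(1-\mu_JR_J(t)\big).
\end{aligned}
$$
The last sum runs over the arrival and departure times of $M$-large jobs, and over the jobs present just afterwards. For a new job we set $\theta_J(t-)=0$.

Let $\mathcal G_t$ record, up to time $t$, all arrival and departure times, positions and types, and the sizes of the jobs that are not $M$-large. Then $Y^r$ is $\mathcal G_0$-measurable, and the $\theta_J$ and the attained services $a_J$ are adapted. The history depends on the size of an $M$-large job still present only through the event that this size exceeds $a_J$. Hence, at fixed times and at the event times above,
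$$\mathbb E[1-\mu_JR_J(t)\mid\mathcal G_t]=\Delta^r(\mu_J,a_J(t)).$$
These events occur at a bounded rate, and the state before an arrival or after a departure is stationary. So the expectation of $Y^r$ times the right side above is at most $C\varepsilon^r_M$ in absolute value. Lemmas 6(c) and 11(b) give (5.2).

Now write $r\gamma(n,i_l)=d^r_l+\vartheta r\mathbf 1_{\{i_l=1\}}$. By Lemmas 7 and 11(a) and Mecke's formula, the part of (5.2) coming from the $d_l^r$ converges to $\int_{\{y>0\}}\theta\,(v+\nabla v)\,d\mathcal C$. If $\theta$ vanishes when $j=0$, the other part is zero. Such functions $\theta$, taken over all levels, are dense among the square integrable functions on $\{y>0\}$. Hence $\zeta=\nabla v$ there. Subtracting the first part from (5.2) gives (5.3). ∎

### 5.3. Truncated workloads between large jobs

Define
$$D_M(\omega,y)=\int_M^\infty\zeta(\omega,y,\mu)\,m(d\mu),\qquad\text{so that}\qquad D_M^2\le\sigma_M\int\zeta^2\mu\,m(d\mu). \tag{5.4}$$
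At level $M$, on $\{k\ge1\}$, put
$$
h_j=-A\int_{I_j}\kappa\,dy+(1-x_{j+1})\kappa(y_{j+1})+x_j\kappa(y_j),\qquad 0\le j\le k.
$$
As a function of $\ell_0,\dots,\ell_k$, this equals $(\partial/\partial\ell_j-A)\int_{I_j}\kappa\,dy$. The integral vanishes when $\ell_j=0$. Integrating by parts against the exponential density gives
$$
\pi[h_j\mid\mathcal F_M]=0\quad\text{on }\{k\ge1\}. \tag{5.5}
$$
When $\vartheta>0$, for a function $a_0$ of the word, put
$$
T_M(a_0)=-A\langle v,a_0\rangle+\pi\Big[\int_0^Ma_0(\mu w_M)\big(v+\zeta(\cdot,0,\mu)\big)m(d\mu)\Big]+\pi\big[a_0D_M(\cdot,0)\big].
$$
When $\vartheta=0$, put $T_M=0$. Call coefficients $a_j=a_j(w_M)$ *admissible* if they are uniformly bounded, vanish on the empty word, and, for some $\varepsilon>0$, $a_0$ vanishes when $\mu_1<\varepsilon$.

**Lemma 13.** *For admissible coefficients,*
$$
\Big\langle v,\sum_ja_jh_j\Big\rangle+\pi\Big[\int_0^qa_{j(y)}D_M\,\kappa\,dy\Big]+\vartheta\,T_M(a_0)=0. \tag{5.6}
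$$

*Proof.* Fix $M'>M$. Let $V_j$ be the remaining work of the jobs with $\mu>M'$ that lie between positions $i_j$ and $i_{j+1}$. Put $V=\sum_ja_jV_j$.

Work from jobs with $\mu>M'$ arrives at mean rate $r-A^r_{M'}$, and an arrival enters gap $j$ with probability $p^r_j$. The gap receives service at rate $r(G_n(i_{j+1}-1)-G_n(i_j))$, part of which goes to jobs with $M<\mu\le M'$. So, between arrivals and departures of $M$-large jobs, $V$ is a martingale plus the integral of
$$
K^r=\sum_ja_j\Big\{-A^r_{M'}\,p^r_j+\big(e^r_{j+1}+r\gamma(n,i_{j+1})\big)\mathbf 1_{\{j<k\}}-e^r_j\mathbf 1_{\{j>0\}}+\sum_{J\text{ in gap }j,\ \mu_J\le M'}r\gamma(n,i_J)\Big\}.
$$
At those arrivals and departures, $V$ jumps by at most $2\|a\|_\infty\sum_jV_j$. Integrate $V$ by parts against $e^{-\beta t}$, multiply by $Y^r$ and take expectations. The martingale term vanishes. By Proposition 5 and Lemma 6(b),
$$\limsup_r|L^r(K^r)|\le C\sigma_{M'},$$
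where $C$ depends on $M$, $a$ and $\beta$ but not on $M'$.

We now compute the limit of $L^r(K^r)$. Apply (5.2) to the last sum in $K^r$, with $\theta'=a_{j(y)}\mu^{-1}\mathbf 1_{\{M<\mu\le M'\}}$. Its contribution tends to
$$(A_{M'}-A)\Big\langle v,\sum_ja_j\nu_j\Big\rangle+\int\theta'\zeta\,d\mathcal C .$$
The term $r\gamma(n,i_1)$ contains the part $\vartheta r\mathbf 1_{\{i_1=1\}}$. For this part use (5.3) with $\theta(w,j,\mu)=a_0(\mu w)\mu^{-1}\mathbf 1_{\{j=0\}}$, which is bounded by admissibility. All remaining terms converge by Lemmas 7 and 11(a). Altogether, $L^r(K^r)$ tends to
$$
\Big\langle v,\sum_ja_jh_j\Big\rangle-\vartheta A\langle v,a_0\rangle+\vartheta\,\pi\Big[\int_0^Ma_0(\mu w_M)\big(v+\zeta(\cdot,0,\mu)\big)m(d\mu)\Big]+\int\theta'\zeta\,d\mathcal C .
$$
As $M'\to\infty$, $\theta'$ converges in $L^2(\mathcal C)$ to $a_{j(y)}\mu^{-1}\mathbf 1_{\{\mu>M\}}$, and $\sigma_{M'}\to0$. This gives (5.6). ∎

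If $a_0=0$, dominated convergence extends (5.6) to coefficients with $|a_j|\le Ck$. In that case (5.4) gives
$$
\Big|\Big\langle v,\sum_ja_jh_j\Big\rangle\Big|\le\sigma_M^{1/2}\,\|\zeta\|_{\mathcal C}\ \pi\big[\max_ja_j^2\big]^{1/2}. \tag{5.7}
$$

The next lemma removes the weight $\kappa$ from (5.6) and separates the two parts of the profile. Put $v_M=\pi[v\mid\mathcal F_M]$. Then $v_M\to v$ in $L^p(\pi)$ for every $p<\infty$.

**Lemma 14.** *(a) If $g>0$, then for all uniformly bounded coefficients $a_j(w_M)$,*
$$
\Big\langle v,\sum_ja_j(A\ell_j-1)\Big\rangle=\pi\Big[\int_0^qa_{j(y)}D_M\,dy\Big]. \tag{5.8}
$$
*(b) $T_M(a_0)=0$ for every admissible $a_0$.*

*Proof.* (a) Let $M'>M$, and use primes for objects of level $M'$. Each gap $I'_l$ lies in a gap $I_j$, and inherits its coefficient, which we denote by $\hat a_l$. Let $N_j$ be the number of points in $I_j\times(M,M']$. Then
$$\sum_{I'_l\subset I_j}(A'\ell'_l-1)=(A\ell_j-1)-\big(N_j-(A'-A)\ell_j\big).$$
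By (4.3) and Lemma 12,
$$
\Big\langle v,\sum_ja_j(A\ell_j-1)\Big\rangle=\pi\Big[\int_0^qa_{j(y)}\int_M^{M'}\nabla v\;m(d\mu)\,dy\Big]+\Big\langle v,\sum_l\hat a_l(A'\ell'_l-1)\Big\rangle. \tag{5.9}
$$
By (5.4) and $\tilde\pi[\kappa^{-1}]<\infty$, the first term on the right converges to the right side of (5.8). We must show that the second tends to zero.

For the rest of part (a) we work at level $M'$ and drop the primes. Put $\eta_l=A\ell_l$ and $\Sigma=\eta_0+\dots+\eta_k=Aq$. Given the word, the $\eta_l$ are independent standard exponentials. Define
$$\phi_l=\frac{k}{A\,g(l/k)}\quad\text{if }k\ge10\text{ and }l\ge1,\qquad\phi_l=0\quad\text{otherwise}.$$
Since $\pi[\max_l\phi_l^2]\le C$, (5.7) shows that $\langle v,\sum_l\hat a_l\phi_lh_l\rangle\to0$. It remains to consider
$$E=\sum_l\hat a_l\big(1-\eta_l-\phi_lh_l\big).$$
By (5.5), $\pi[E\mid\mathcal F_{M'}]=0$. We claim that $\pi[E^2\mid\mathcal F_{M'}]\le C$, uniformly in $M'$. This suffices, since then
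$$|\langle v,E\rangle|=|\langle v-v_{M'},E\rangle|\le C\|v-v_{M'}\|\to0 .$$

The claim is clear for $k<10$, and the term $l=0$ is bounded in $L^2$. Let $k\ge10$ and $l\ge1$, and take all norms conditionally on the word. Since $g$ is Lipschitz and $x_{l+1}-x_l=\eta_l/\Sigma$,
$$qh_l=g(x_l)(1-\eta_l)+O\big((\eta_l+\eta_l^2)/\Sigma\big).$$
Hence
$$
1-\eta_l-\phi_lh_l=F_l\,(1-\eta_l)+O\Big(\frac{k(\eta_l+\eta_l^2)}{\Sigma^2}\Big),\qquad F_l=1-\frac k\Sigma\,\frac{g(x_l)}{g(l/k)} .
$$
As $\Sigma$ is Gamma$(k+1,1)$, we have $\|\Sigma^{-1}\|_8\le C/k$. By Hölder's inequality, the sum of the error terms is bounded in $L^2$. Also $x_l$ is Beta$(l,k+1-l)$, so
$$\|F_l\|_4\le C\|1-k/\Sigma\|_4+C\|x_l-l/k\|_4\le Ck^{-1/2}.$$

The variable $F_l$ is measurable with respect to $\mathcal A_l=\sigma(\Sigma,\eta_0,\dots,\eta_{l-1})$. By exchangeability, the conditional mean of $\eta_l$ given $\mathcal A_l$ is the average $\bar\eta_l$ of $\eta_l,\dots,\eta_k$. It satisfies $\|1-\bar\eta_l\|_4\le C(k+1-l)^{-1/2}$. Therefore
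$$\Big\|\sum_{l\ge1}\hat a_lF_l(1-\bar\eta_l)\Big\|_2\le Ck^{-1/2}\sum_{l=1}^k(k+1-l)^{-1/2}\le C.$$
Finally, the terms $\hat a_lF_l(\bar\eta_l-\eta_l)$ are martingale differences, each with second moment at most $C/k$. Their sum is bounded in $L^2$. This proves the claim and part (a).

(b) We restore the primes. By (5.6), it is enough to show that
$$
\langle v,a_0h_0\rangle+\pi\Big[a_0\int_{I_0}D_M\,\kappa\,dy\Big]=0. \tag{5.10}
$$
This is trivial if $g\equiv0$. Otherwise, summing over the gaps of level $M'$ contained in $I_0$ gives
$$\sum_{I'_l\subset I_0}h'_l=h_0+\sum_{(y,\mu)\in\Xi\cap(I_0\times(M,M'])}\kappa(y)-(A'-A)\int_{I_0}\kappa\,dy .$$
By (4.3), $\langle v,a_0\sum_{I_l'\subset I_0} h'_l\rangle$ converges to the left side of (5.10) as $M'\to\infty$.

The terms with $l\ge1$ contribute $O(\sigma_{M'}^{1/2})$ by (5.7). For $l=0$ we have $|h'_0|\le C(1+A'\ell'_0)/q$. Moreover $a_0=0$ unless $k\ge1$, and $\pi[q^{-7/4};k\ge1]<\infty$. By Hölder's inequality, $a_0h'_0$ is bounded in $L^{3/2}$. Then (5.5) gives $\langle v,a_0h'_0\rangle=\langle v-v_{M'},a_0h'_0\rangle\to0$. This proves (5.10). ∎

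### 5.4. Proof of Proposition 10

**Lemma 15.** *The pairs $(v_M,\nabla v_M)$ converge weakly to $(v,\zeta)$ as $M\to\infty$. In particular, $(v,\zeta)\in\mathcal H$.*

*Proof.* Suppose first that $g>0$, and consider edges with $y>0$ and $\mu\le M$. Under $\tilde\pi[\,\cdot\mid w,j]$, the point $y$ splits $I_j$ into two independent exponential lengths. So $\omega+\delta_{(y,\mu)}$ has law $\pi[\,\cdot\mid w_M=w+_j\mu]$, and
$$v_M(w+_j\mu)=\tilde\pi[v+\zeta(\cdot,\cdot,\mu)\mid w,j].$$
By (5.8),
$$\tilde\pi[v\mid w,j]=\pi[vA\ell_j\mid w]=v_M(w)+A^{-1}\tilde\pi[D_M\mid w,j].$$
Therefore, for almost every $(w,j,\mu)$,
$$
v_M(w+_j\mu)-v_M(w)=\tilde\pi[\zeta(\cdot,\cdot,\mu)\mid w,j]+A^{-1}\tilde\pi[D_M\mid w,j]. \tag{5.11}
$$
Suppose next that $\vartheta>0$, and consider edges with $y=0$. The law of $w_M$ on nonempty words $\mu w$ is $A^{-1}m(d\mu)\,\pi(dw)$. So Lemma 14(b) says that, almost everywhere,
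$$
v_M(\mu w)-v_M(w)=\pi[\zeta(\cdot,0,\mu)\mid w_M=w]+A^{-1}\pi[D_M(\cdot,0)\mid w_M=\mu w]. \tag{5.12}
$$

Write $\nabla v_M=\zeta^{(1)}_M+\zeta^{(2)}_M$, using the two terms of (5.11) on $\{y>0\}$ and those of (5.12) on $\{y=0\}$. Both parts are zero for $\mu>M$. By Cauchy–Schwarz and (4.4), any function $Z$ of $(\omega,y)$ satisfies
$$\tilde\pi\big[\kappa\,(\tilde\pi[Z\mid w,j])^2\big]\le C\,\tilde\pi[\kappa Z^2].$$
Using this on $\{y>0\}$ and Jensen's inequality on $\{y=0\}$, together with (5.4), we obtain for $M_1\le M$
$$
\|\zeta^{(1)}_M\|_{\mathcal C}\le C\|\zeta\|_{\mathcal C},\qquad
\big\|\zeta^{(2)}_M\mathbf 1_{\{\mu\le M_1\}}\big\|_{\mathcal C}^2\le C\,\frac{M_1\sigma_M}{A_M}\,\|\zeta\|_{\mathcal C}^2 .
$$
Taking $M_1=M$ shows that $\nabla v_M$ is bounded in $L^2(\mathcal C)$.

For fixed $M_1$, the second bound tends to zero. Also $\zeta^{(1)}_M\to\zeta$ in $L^2(\mathcal C)$ on $\{\mu\le M_1\}$, by martingale convergence; on $\{y>0\}$ we use here that $\zeta=\nabla v$ is bounded. Thus $\nabla v_M\to\zeta$ weakly. Since $v_M\to v$ and $\mathcal H$ is weakly closed, the lemma follows. ∎

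Lemmas 8, 11(c) and 15 give $v=R_\beta f$. This does not depend on the subsequence, so Proposition 10 is proved. ∎

### 5.5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* In the setting of Proposition 10, the functions $t\mapsto\mathbb E[Y^ru(w^r(t))]$ are uniformly bounded. They are also uniformly Lipschitz, since arrivals and departures of $M$-large jobs occur at a bounded rate. By the Arzelà–Ascoli theorem and uniqueness of Laplace transforms,
$$\mathbb E[Y^ru(w^r(t))]\to\langle P_tf,u\rangle,\qquad t\ge0.$$
The hypothesis of Proposition 10 holds for $Y^r=u_1(w^r(0))$, with $f=u_1$. By the last display and stationarity, it then holds for $Y^r=u_1(w^r(-t))\,u_2(w^r(0))$, with $f=u_2P_tu_1$. Induction gives (3.2).

Let $k^r_M$ and $k_M$ be the lengths of $w^r_M$ and $w_M$. By Lemma 7,
$$\lim_{M\to\infty}\lim_{r\to\infty}\mathbb E\big|\hat Q^r(t)-k^r_M(t)/A_M\big|=\lim_{M\to\infty}\pi\big[|q-k_M/A_M|\big]=0 .$$
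So (3.2) implies that the finite dimensional distributions of $\hat Q^r$ converge to those of $Q$. Lemma 9 completes the proof. ∎

*Proof of Theorem 2.* In the stationary system, let $W^r$ be the scaled workload at time zero and $\tau^r$ the first scaled time at which the system is empty. The mean busy period formula gives $\mathbb E[\tau^r\mid\text{state at time }0]=W^r$. With $B$ as in Lemma 9, for every $K>0$,
$$\mathbb P\big(W^r>K\mid Q^r(0)=n\big)\le\frac{n}{B(Kc^r)},\qquad\frac{B(Kc^r)}r\to(2-\alpha)K^{\alpha-1}.$$
The first bound is Markov's inequality for the sum of the processing times, each truncated at $Kc^r$. It follows that $\tau^r$ is tight. It also follows that, for every $\delta>0$,
$$\lim_{\varepsilon\downarrow0}\limsup_r\mathbb P\big(\tau^r>\delta\mid\hat Q^r(0)\le\varepsilon\big)=0. \tag{5.13}$$

The process $\hat Q^r_0=\hat Q^r(\tau^r+\cdot)$ is the scaled queue length of a system started empty, and it is independent of $\hat Q^r(0)$. By Lemma 9 and tightness of $\tau^r$, it is tight with continuous limit points.

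Condition on $\{\hat Q^r(0)\le\varepsilon\}$. This does not change the law of $\hat Q^r_0$. By (5.13) and tightness, $\hat Q^r-\hat Q^r_0$ is then small in probability at any fixed times when $\varepsilon$ is small. By Theorem 1, the conditioned process $\hat Q^r$ converges to $Q$ conditioned on $\{Q(0)\le\varepsilon\}$. Hence every limit point of $\hat Q^r_0$ has the stated finite dimensional distributions. ∎

### 5.6. Proof of Theorem 3

Put $\varphi(t)=\langle q,q-P_tq\rangle=\frac12\mathbb E(Q(t)-Q(0))^2$. By the spectral theorem, $\varphi$ is nondecreasing and
$$
\mathcal K(\beta):=\inf_u\big\{\beta\|q-u\|^2+\|\nabla u\|_{\mathcal C}^2\big\}=\beta^2\int_0^\infty e^{-\beta t}\varphi(t)\,dt .
$$
The infimum is over cylinder functions. By truncation, square integrable functions of a word may also be used. For $z>0$,
$$
\int_0^\infty\frac{m(d\mu)}{\beta+\mu z}=c_\alpha\,\beta^{\alpha-2}z^{1-\alpha},\qquad c_\alpha=\frac{\Gamma(2-\alpha)}\alpha. \tag{5.14}
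$$
We will show that
$$
\lim_{\beta\to\infty}\beta^{\alpha-2}\mathcal K(\beta)=c_\alpha^{-1}\,\tilde\pi[\kappa^{\alpha-1}]. \tag{5.15}
$$
Since $\tilde\pi[\kappa^{\alpha-1}]=\Gamma(3-\alpha)\int_0^1g^{\alpha-1}$, the right side equals $\alpha(2-\alpha)\int_0^1g^{\alpha-1}$. Karamata's Tauberian theorem and the monotone density theorem [4] then give Theorem 3.

*Upper bound.* Fix $M$ and $K$. At level $M$, put $\bar\kappa_j=A\,\pi[\nu_j\mid w]\in[0,A]$. For large $\beta$ define
$$
J_j=\int_M^{K\beta}\frac{m(d\mu)}{\beta+\mu\bar\kappa_j},\qquad\phi_j(\mu)=\frac{\mathbf 1_{\{M<\mu\le K\beta\}}}{J_j\,(\beta+\mu\bar\kappa_j)},\qquad u=\sum_{(y,\mu)\in\Xi}\phi_{j(y)}(\mu).
$$
Since $\int\phi_j\,dm=1$, the difference $u-q$ is a compensated Poisson sum, given $q$ and the points with $\mu\le M$. Therefore
$$
\beta\|u-q\|^2+\big\|\nabla u\,\mathbf 1_{\{\mu>M\}}\big\|_{\mathcal C}^2=\pi\Big[\sum_jA^{-1}\int\phi_j^2\,(\beta+\mu\bar\kappa_j)\,dm\Big]=\pi\Big[\sum_j\frac1{AJ_j}\Big].
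$$
On edges with $\mu\le M$, $\nabla u$ is a difference of two such compensated sums. Each has conditional variance at most $q\sup(\beta J_j)^{-1}\le Cq\beta^{1-\alpha}$. So these edges contribute $O(\beta^{1-\alpha})$.

Let $\beta\to\infty$ and then $K\to\infty$, using (5.14). Since $\bar\kappa_j=A\vartheta\mathbf 1_{\{j=0\}}+\tilde\pi[\kappa\mid w,j]$, we obtain
$$
\limsup_{\beta\to\infty}\beta^{\alpha-2}\mathcal K(\beta)\le c_\alpha^{-1}\pi\Big[\sum_jA^{-1}\bar\kappa_j^{\alpha-1}\Big]\le c_\alpha^{-1}\Big(A^{\alpha-2}+\tilde\pi\big[(\tilde\pi[\kappa\mid w,j])^{\alpha-1}\big]\Big).
$$
As $M\to\infty$, the right side tends to that of (5.15) by martingale convergence.

*Lower bound.* We may assume $g>0$. Fix $M$ and put
$$
\underline\kappa_j=\frac1{\tilde\pi[\kappa^{-1}\mid w,j]}\le A,\qquad a_j=c_\alpha^{-1}\beta^{2-\alpha}\underline\kappa_j^{\alpha-1},\qquad\chi_j(\mu)=\frac{a_j\beta}{\beta+\mu\underline\kappa_j}.
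$$
Let $\tilde N$ be the compensated sum of $\chi$ that appears in (4.3), and put $h=\sum_ja_j(A\ell_j-1)-\tilde N$.

Identity (5.9) holds with any cylinder function $u$ in place of $v$. Its last term vanishes once $M'$ exceeds the level of $u$. Combining this with (4.3) gives
$$\langle u,h\rangle=\int\theta\,\nabla u\,d\mathcal C,\qquad\theta=\frac{a_{j(y)}-\chi_{j(y)}(\mu)}{\mu\,\kappa(y)}\,\mathbf 1_{\{y>0,\ \mu>M\}} .$$
Writing $\langle q,h\rangle=\langle q-u,h\rangle+\langle u,h\rangle$, we deduce that
$$\mathcal K(\beta)\ge2\langle q,h\rangle-\beta^{-1}\|h\|^2-\|\theta\|_{\mathcal C}^2 .$$
Now $\langle q,h\rangle=\pi[\sum_ja_j/A]$. The two parts of $h$ are orthogonal, so
$$
\beta^{-1}\|h\|^2+\|\theta\|_{\mathcal C}^2=\pi\Big[\sum_j\frac{a_j^2}\beta+\sum_j\frac{a_j^2}A\int_M^\infty\frac{m(d\mu)}{\beta+\mu\underline\kappa_j}\Big]\le O(\beta^{3-2\alpha})+\pi\Big[\sum_j\frac{a_j}A\Big],
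$$
where we used (5.14). Since $3-2\alpha<2-\alpha$,
$$\liminf_{\beta\to\infty}\beta^{\alpha-2}\mathcal K(\beta)\ge c_\alpha^{-1}\,\tilde\pi\big[\underline\kappa_{j(y)}^{\alpha-1}\big].$$
As $M\to\infty$, $\underline\kappa_{j(y)}\to\kappa(y)$ almost everywhere by martingale convergence. Fatou's lemma completes the proof of (5.15). ∎

### 5.7. Proof of Theorem 4

By Theorem 3, there is $t>0$ at which $\mathbb E(Q(t)-Q(0))^2$ takes different values $z_0$ and $z_1$ for the PS and LCFS profiles. For a discipline $\gamma$, put
$$z^r(\gamma)=\mathbb E(\hat Q^r(t)-\hat Q^r(0))^2 .$$
The geometric marginals make these squares uniformly integrable. So $z^r(\gamma)\to z_0$ if $\gamma$ agrees with PS for all large $n$, and $z^r(\gamma)\to z_1$ if it agrees with LCFS for all large $n$.

For fixed $r$, the queue length on $[0,t]$ is at most its initial value plus the number of arrivals. Hence changing $\gamma(n,\cdot)$ for $n>N$ changes $z^r(\gamma)$ by an amount that tends to zero as $N\to\infty$, uniformly over all such changes.

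Suppose that $\gamma(n,\cdot)$ has been fixed for $n\le N_i$. Continue it as PS if $i$ is even and as LCFS if $i$ is odd. Choose $r_i>i$ so that $z^{r_i}$ is within $1/i$ of the corresponding limit. Then choose $N_{i+1}>N_i$ so that no change beyond $N_{i+1}$ moves $z^{r_i}$ by more than $1/i$, and fix $\gamma(n,\cdot)$ for $n\le N_{i+1}$.

For the resulting discipline, $z^r$ has both $z_0$ and $z_1$ as limit points. By Lemma 9, whose proof does not use (2.1), any limit of $\hat Q^r$ would be continuous, and $z^r$ would then converge. So $\hat Q^r$ does not converge. ∎

## Appendix A. Verifying Proposition 5

We use unscaled units and write $\lambda=\lambda^r$. Let $\tilde F$ be the law of $(S,\xi)$. Let $\Pi$ be the measure on states whose restriction to $n$ jobs is
$$\prod_{i\le n}\lambda\,\mathbf 1_{\{0<a_i<s_i\}}\,da_i\,\tilde F(ds_i,d\xi_i).$$
It is $r$ times the law in Proposition 5(a). Start the queue from $\Pi$ and consider paths on $[0,t]$. By *reversal* we mean time reversal combined with $a_i\mapsto s_i-a_i$.

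A path with no arrival or departure is a translation of $(a_1,\dots,a_n)$ and carries the weight $e^{-\lambda t}$. The measure of such paths is invariant under reversal, because Lebesgue measure is translation invariant.

Consider paths with exactly one event, at time $u$, involving the job in position $i$. Let $x$ be the state of the other $n$ jobs at that time. If the event is an arrival, the measure of these paths is
$$e^{-\lambda t}\,du\;\Pi(dx)\,\gamma(n+1,i)\,\lambda\tilde F(ds,d\xi),$$
restricted to paths along which no other attained service reaches an end of its range. If the event is a departure, that job began with attained service $a=s-\gamma(n+1,i)u$. So $|da|=\gamma(n+1,i)\,du$, and we obtain the same expression. The restrictions correspond under reversal. Thus the measure of paths with at most one event is invariant under reversal.

By the Markov property, the same is true of paths with at most one event in each of $2^N$ equal subintervals. Letting $N\to\infty$ gives invariance for paths with no simultaneous events. In particular, until the first simultaneous event, the law of the state at any fixed time is dominated by $\Pi$. Under $\Pi$, the next event is almost surely a single one. Applying this at rational times shows that simultaneous events have measure zero. The whole path measure is therefore invariant under reversal. This proves (b) and shows that $\Pi$ is stationary, which is (a). ∎
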